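\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\DeclareMathOperator{\od}{odd}

\begin{document}

\title[Refactorable numbers]{Counting refactorable and non-arithmetic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A positive integer $n$ is refactorable if it is a multiple of $\tau(n)$, its number of divisors. In 1985 Spiro counted such $n\le x$ to within a factor $(\log\log x)^{o(1)}$. We prove an asymptotic formula. Its main term is a Poisson average of an explicit arithmetic function, and has exact order $x/(\sqrt{\log x}\,\log\log x\,\sqrt{\log\log\log x})$. Outside a sparse set of scales, the count is asymptotic to an explicit constant times this quantity. We also obtain an asymptotic formula for the number of $n\le x$ with $\tau(n)\nmid\sigma(n)$, sharpening a theorem of Bateman, Erd\H os, Pomerance, and Straus.
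\end{abstract}

\maketitle

\section{Introduction}

Let $\tau(n)$ and $\sigma(n)$ be the number and the sum of the divisors of $n$, and let $\omega(n)$ count its distinct prime factors. One calls $n$ {\it refactorable}, or a tau number, if $\tau(n)\mid n$. These numbers begin $1,2,8,9,12,18,24,36,\ldots$, and we write $T(x)$ for their counting function. In 1985, Spiro \cite{Spiro} proved that
\begin{align}\label{eq:Spiro}
T(x) \ = \ \frac{x}{\sqrt{\log x}}\,(\log\log x)^{-1+o(1)}.
\end{align}
Refactorable numbers were later studied by Kennedy and Cooper \cite{KC}, Colton \cite{Colton}, and Zelinsky \cite{Zel}, and Erd\H os and Pomerance \cite{EP} considered other arithmetic functions dividing their arguments. The problem of finding an asymptotic formula for $T(x)$ has remained open (it is recorded as such in \cite{Wiki}), and to our knowledge even the order of magnitude was unknown.

There is a companion question with $\sigma(n)$ in place of $n$. One calls $n$ {\it arithmetic} if $\tau(n)\mid\sigma(n)$, that is, if the mean of its divisors is an integer. Almost all integers are arithmetic. In 1981, Bateman, Erd\H os, Pomerance, and Straus \cite{BEPS} showed that the number $E(x)$ of exceptions up to $x$ satisfies
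\begin{align}\label{eq:BEPS}
E(x) \ = \ x\exp\Big(-\big(2\sqrt{\log 2}+o(1)\big)\sqrt{\log\log x}\Big).
\end{align}

Both \eqref{eq:Spiro} and \eqref{eq:BEPS} are governed by the power of $2$ in $n$. If $2^{k-1}\,\|\,n$, then $\tau(n)$ is typically a bounded multiple of $k\,2^{\omega(n)}$. For $n$ to be refactorable, $k$ must be about as large as $\omega(n)$, and the cheapest way to arrange this is to take both near $\frac12\log\log x$. Moreover the odd part of $k$ must divide $n$, which costs a factor of about $1/k$. This accounts for \eqref{eq:Spiro}. To go further, note that each odd prime factor of $k$, once forced into $n$, doubles $\tau(n)$. So $k$ carries an extra weight $2^{-\omega(k)}$, whose average is of order $1/\sqrt{\log k}$. We shall make this heuristic precise.

\section{Statement of results}

Throughout, $x$ is large, $p$ denotes a prime, and
\begin{align*}
L=\log\log x.
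\end{align*}
We write $m=2^{v(m)}\od(m)$ with $\od(m)$ odd. Call a pair $(a,b)$ of positive integers a {\it seed} if
\begin{align*}
b\text{ is odd},\qquad \od\big(a\tau(b)\big)\mid b,\qquad\text{and}\qquad p\mid\tau(b)\ \text{ whenever }\ p\,\|\,b.
\end{align*}
For example, $(1,1)$, $(4,1)$, and $(3,9)$ are seeds. Put
\begin{align*}
u(a,b)=\frac{1}{2^{v(a\tau(b))}\,b},\qquad\quad \rho(m)=\prod_{p\mid m}\frac{2p}{2p+1}.
\end{align*}
Let $g_b(t)=2^{-\omega(t)}\rho(t)$ if $t$ is squarefree and coprime to $2b$, and $g_b(t)=0$ otherwise. Finally define
\begin{align}\label{eq:h}
h(k) \ = \sum_{\substack{(a,b)\text{ seed}\\ a\mid k}} a\,u(a,b)\,\rho(b)\,g_b(k/a).
\end{align}
This series converges by Lemma \ref{lma:seeds}. Our main result is the following asymptotic formula.

\begin{theorem}\label{thm:main}
Let $\kappa=\frac{8}{5\sqrt\pi}\prod_p\big(1+\frac1{2p}\big)\big(1-\frac1p\big)^{1/2}$. For all large $x$,
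\begin{align}
T(x) \ = \ \Big(\kappa+O\big(L^{-1/6}\big)\Big)\,\frac{x}{\log x}\,\sum_{k\ge1}\frac{h(k)}{k}\,\frac{(L/2)^k}{k!}.
\end{align}
\end{theorem}

The sum is concentrated on $k=L/2+O(\sqrt L)$. By studying $h$ on intervals of this length, we obtain the next two theorems.

\begin{theorem}\label{thm:order}
For all large $x$,
\begin{align}
T(x) \ \asymp \ \frac{x}{\sqrt{\log x}\;\log\log x\;\sqrt{\log\log\log x}}.
\end{align}
\end{theorem}

\begin{theorem}\label{thm:const}
Let $\psi(b)=b\prod_{p\mid b}(1+1/p)$ and
\begin{align}\label{eq:C}
C \ = \ \frac{16}{\pi^3}\sum_{(a,b)\textup{ seed}}\frac{1}{2^{v(a\tau(b))}\,\psi(b)}.
\end{align}
For each $\epsilon>0$ there are $c>0$ and a set $\mathcal E$, meeting $[0,Y]$ in measure $O_\epsilon(Y^{1-c})$, such that
\begin{align*}
\bigg|\,T(x)\,\frac{L\sqrt{\log x\,\log L}}{x}-C\,\bigg| \ \le \ \epsilon\qquad\text{whenever } L\notin\mathcal E.
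\end{align*}
\end{theorem}

The exceptional set disappears on averaging, and leaves a very slowly divergent series.

\begin{corollary}\label{cor:sum}
As $x\to\infty$,
\begin{align*}
\sum_{\substack{1<n\le x\\ \tau(n)\mid n}}\frac{1}{n\sqrt{\log n}} \ \sim \ 2C\sqrt{\log\log\log x}.
\end{align*}
\end{corollary}

For non-arithmetic numbers the answer has the same shape, with the primes in the role of $h$.

\begin{theorem}\label{thm:arith}
As $x\to\infty$,
\begin{align}\label{eq:arith}
E(x) \ \sim \ x\sum_p \frac{1}{2^{p}\,(\log x)^{1/(p-1)}}.
\end{align}
In particular $E(x)=x\exp\big(-2\sqrt{L\log2}+O(L^{1/40})\big)$. Moreover, as $L\to\infty$ outside a set of density zero,
\begin{align}\label{eq:arithsmooth}
E(x) \ \sim \ \frac{\sqrt\pi}{(\log 2)^{3/4}}\;\frac{x\,L^{1/4}}{\log L}\;e^{-2\sqrt{L\log 2}}.
\end{align}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:order} and formula \eqref{eq:arith} have no exceptional set. We do not prove that the simplified forms in Theorem \ref{thm:const} and \eqref{eq:arithsmooth} hold at every scale. The obstruction is described at the end of the paper.

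The analytic input for Theorem \ref{thm:main} is the following classical result, for which see also \cite[Theorem 7.18]{MV}.

\begin{theorem}[Selberg \cite{Selberg}]\label{thm:Selberg}
Uniformly for complex $|z|\le1$ and $X\ge2$,
\begin{align*}
\sum_{r\le X}\mu(r)^2z^{\omega(r)} \ = \ G(z)\,X(\log X)^{z-1}+O\big(X(\log X)^{\operatorname{Re}z-2}\big),
\end{align*}
where $G(z)=\frac1{\Gamma(z)}\prod_p(1+z/p)(1-1/p)^z$.
\end{theorem}

We begin by reducing $T(x)$ to counts of squarefree numbers with few prime factors.

\section{A parametrization of the refactorable numbers}

The condition $\tau(n)\mid n$ is circular, since putting a prime into $n$ alters $\tau(n)$. Seeds serve to isolate this circularity.

\begin{proposition}\label{prop:param}
The formula $n=2^{at-1}btr$ gives a bijection between the refactorable numbers $n$ and the quadruples $(a,b,t,r)$ such that $(a,b)$ is a seed, $t$ and $r$ are squarefree, the numbers $2b,t,r$ are pairwise coprime, and
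\begin{align}\label{eq:J}
\omega(r) \ \le \ J:=at-1-v\big(a\tau(b)\big)-\omega(t).
\end{align}
\end{proposition}
\begin{proof}
Let $n=2^{k-1}m$ be refactorable with $m$ odd, so that $\tau(n)=k\tau(m)$. A prime $p\,\|\,m$ cannot divide both $k$ and $\tau(m)$, since then $p^2\mid n$. Let $b$ be the product of those $p^e\,\|\,m$ for which $e\ge2$ or $p\mid\tau(m)$. Let $t$ be the product of those $p\,\|\,m$ that divide $k$, and put $r=m/(bt)$ and $a=k/t$. Then $t,r$ are squarefree, $2b,t,r$ are pairwise coprime, and
\begin{align}\label{eq:tau}
\tau(n)=at\,\tau(b)\,2^{\omega(t)+\omega(r)}.
\end{align}
Comparing odd parts in $\tau(n)\mid n$ gives $\od(a\tau(b))\mid br$. As $r$ is coprime to $\tau(n)$ by construction, $\od(a\tau(b))\mid b$. Any $p\,\|\,b$ divides $\tau(m)$, and hence $\tau(b)$. So $(a,b)$ is a seed. Comparing powers of $2$ gives \eqref{eq:J}.

Conversely, given such a quadruple, \eqref{eq:tau} shows that $n=2^{at-1}btr$ is refactorable. Here $k=at$ and $m=btr$. The primes $p\,\|\,b$ divide $\tau(m)$. Since $\od(a\tau(b))\mid b$, the primes of $t$ divide $k$ but not $\tau(m)$, and the primes of $r$ divide neither. Thus the construction above returns the given quadruple.
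\end{proof}

Let $N(X;q,J)$ count the squarefree $r\le X$ with $(r,q)=1$ and $\omega(r)\le J$. By Proposition \ref{prop:param},
\begin{align}\label{eq:exact}
T(x) \ = \sum_{(a,b)\text{ seed}}\ \sum_{(t,2b)=1}\mu(t)^2\,N\Big(\frac{x}{2^{at-1}bt};\,2bt,\,J\Big).
\end{align}

Next we show that large seeds are rare. Write $a^\flat$ for the product of the odd primes $p\,\|\,a$. Recall that $f$ is {\it powerful} if $p^2\mid f$ for all $p\mid f$, and that there are $O(\sqrt X)$ powerful numbers up to $X$.

\begin{lemma}\label{lma:seeds}
For $0\le\theta\le1/10$, $\epsilon>0$, and $a\ge1$,
\begin{align}\label{eq:fixeda}
\sum_{b\,:\,(a,b)\textup{ seed}}u(a,b)\,b^\theta \ \ll_\epsilon \ \frac{a^{2\theta+\epsilon}}{a\,a^\flat}.
\end{align}
Consequently $h(k)\ll_\epsilon k^\epsilon$, and
\begin{align}\label{eq:moment}
\sum_{(a,b)\textup{ seed}}u(a,b)\big(a^{1/5}+b^{1/10}\big) \ < \ \infty.
\end{align}
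\end{lemma}
\begin{proof}
We may assume $\epsilon<1/10$. Given a seed, write $b=df$, where $d$ is the product of the primes $p\,\|\,b$ and $f$ is powerful. Then $d\mid\tau(f)$, so each $f$ allows $O(f^\epsilon)$ values of $d$. No prime $p\mid d$ divides $a$, since otherwise $p^2\mid\od(a\tau(b))\mid b$. Thus $\od(a)\mid f$, and as $f$ is powerful, it is a multiple of $a^*:=\od(a)\,a^\flat$. Now $f/a^*$ is the product of a number composed of primes dividing $a$ and a powerful number. So the left side of \eqref{eq:fixeda} is
\begin{align*}
\ll \ 2^{-v(a)}\sum_{\substack{f\text{ powerful}\\ a^*\mid f}}f^{\theta+\epsilon-1} \ \ll \ 2^{-v(a)}(a^*)^{\theta+\epsilon-1}\prod_{p\mid a}\big(1-p^{-1/2}\big)^{-1} \ \ll \ \frac{a^{2\theta+3\epsilon}}{a\,a^\flat},
\end{align*}
using $a^*\le a^2$. This gives \eqref{eq:fixeda}, and the bound for $h$ follows from the case $\theta=0$. Finally, the Euler product of $\sum_a a^{\eta-1}/a^\flat$ converges for $\eta<1/2$. So \eqref{eq:moment} follows on taking $\theta=0$ and $\theta=1/10$.
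\end{proof}

\section{Counting by the number of prime factors}

Let $P_y(k)=e^{-y}y^k/k!$ be the Poisson weights, and put
\begin{align*}
M(y)=\sum_{k\ge1}P_y(k)\,\frac{h(k)}{k}.
\end{align*}
For large $y$, Stirling's formula and Chernoff's bound give
\begin{align}\label{eq:Poisson}
P_y(k)\asymp \frac{e^{-(k-y)^2/(2y)}}{\sqrt y}\quad\text{for }|k-y|\le y^{2/3},\qquad\quad \sum_{|k-y|>y^{2/3}}P_y(k)\ll e^{-y^{1/3}/3}.
\end{align}
We first prove Theorem \ref{thm:main} with an additive error term.

\begin{theorem}\label{thm:additive}
We have
\begin{align}
T(x) \ = \ \frac{x}{\sqrt{\log x}}\bigg(\kappa\,M(L/2)+O\Big(\frac{(\log L)^2}{L^{6/5}}\Big)\bigg).
\end{align}
\end{theorem}
\begin{proof}
Put $y=L/2$, so that $e^y=\sqrt{\log x}$. For a term of \eqref{eq:exact}, write
\begin{align*}
k=at,\qquad q=2bt,\qquad X=\frac{x}{2^{k-1}bt},\qquad N=N(X;q,J).
\end{align*}
Only terms with $J\ge0$ contribute, and by \eqref{eq:J},
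\begin{align}\label{eq:2JX}
2^JX=\frac{x\,u(a,b)}{2^{\omega(t)}\,t}.
\end{align}

First we discard the atypical terms. Those with $k>0.9L$ count integers $n\le x$ with $v(n)>0.9L-1$, so they contribute $O(x/(\log x)^{0.62})$. Assume from now on that $k\le 0.9L$. Since $N\le 2^JX$, the terms with $b>\sqrt x$ contribute $O(x^{19/20}\log L)$, by \eqref{eq:2JX} and \eqref{eq:moment}. In the others $X\ge x^{1/3}$, and Theorem \ref{thm:Selberg} gives, for any real $0<z\le1$,
\begin{align}\label{eq:Rankin}
N \ \le \ z^{-J}\sum_{r\le X}\mu(r)^2z^{\omega(r)} \ \ll \ z^{-J}\,\frac{Xe^{Lz}}{\log x}.
\end{align}
With $z=1/2$ this is $O(x\,u(a,b)/(t\sqrt{\log x}))$. So by \eqref{eq:moment}, the terms with $b>L^{30}$ contribute $O(xL^{-2}/\sqrt{\log x})$. There remain $L^{O(1)}$ terms. If $|k-y|>y^{2/3}$, we take $z=k/L$ in \eqref{eq:Rankin} and use $J\le k$ to get
\begin{align*}
N \ \ll \ \frac{x}{\sqrt{\log x}}\,e^{-y}\Big(\frac{ey}{k}\Big)^k \ \le \ \frac{x}{\sqrt{\log x}}\,e^{-y^{1/3}/3}.
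\end{align*}
So these terms are negligible too.

Now suppose $b\le L^{30}$ and $|k-y|\le y^{2/3}$. Then $q\le L^{32}$ and $\log X=\log x+O(L)$, while $\ell:=k-J$ satisfies $1\le\ell\ll\log L$. Define
\begin{align*}
A_q(X,z)=\sum_{\substack{r\le X\\(r,q)=1}}\mu(r)^2z^{\omega(r)},\qquad\quad G_q(z)=G(z)\prod_{p\mid q}\Big(1+\frac zp\Big)^{-1}.
\end{align*}
On the circle $z=e^{i\theta}/2$ we have $G_q(z)\ll\log L$, and Lemma \ref{lma:coprime} below gives
\begin{align*}
A_q(X,z)=\frac{X}{\log x}\,G_q(z)\,e^{Lz}+O\Big(\frac{XL^{64}}{(\log x)^{3/2}}\Big).
\end{align*}
Since $N$ is the coefficient of $z^J$ in $A_q(X,z)/(1-z)$, Cauchy's formula yields
\begin{align}\label{eq:Cauchy}
N=\frac{X}{\log x}\cdot\frac1{2\pi}\int_{-\pi}^{\pi}F(z)\,e^{Lz}z^{-k}\;d\theta+O\Big(\frac{2^JXL^{64}}{(\log x)^{3/2}}\Big),\qquad F(z):=\frac{z^\ell\,G_q(z)}{1-z}.
\end{align}
Each of $\ell$, $\sum_{p\mid q}1/p$, and $\prod_{p\mid q}(1-\frac1{2p})^{-1}$ is $O(\log L)$. Hence $F'(z)\ll2^{-\ell}(\log L)^2$ on the circle, and so
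\begin{align*}
F(z)=2^{-\ell}\Big(2G_q(\tfrac12)+O\big(|\theta|(\log L)^2\big)\Big).
\end{align*}
Also
\begin{align*}
\frac1{2\pi}\int_{-\pi}^{\pi}e^{Lz}z^{-k}\;d\theta=\frac{L^k}{k!}=2^ke^yP_y(k),\qquad\quad \int_{-\pi}^{\pi}|\theta|\,\big|e^{Lz}z^{-k}\big|\;d\theta\ll\frac{2^ke^y}{y}.
\end{align*}
We insert these into \eqref{eq:Cauchy}. Using \eqref{eq:2JX} and $2G_q(\frac12)=\kappa\rho(b)\rho(t)$, we find
\begin{align}\label{eq:term}
N=\frac{x}{\sqrt{\log x}}\cdot\frac{u(a,b)}{t}\bigg(\kappa\,\rho(b)\,g_b(t)\,P_y(k)+O\Big(\frac{(\log L)^2}{L}\Big)\bigg).
\end{align}

It remains to sum \eqref{eq:term}. Here $a\le2y$, and
\begin{align*}
\sum_{t\,:\,|at-y|\le y^{2/3}}\frac1t \ \ll \ \frac ay\Big(\frac{y^{2/3}}{a}+1\Big) \ \ll \ \Big(\frac ay\Big)^{1/5}.
\end{align*}
So by \eqref{eq:moment} the error terms total $O(x(\log x)^{-1/2}L^{-6/5}(\log L)^2)$. As $1/t=a/k$, the sum of $u(a,b)\rho(b)g_b(t)P_y(at)/t$ over all seeds and all $t$ is exactly $M(y)$. The part of this sum with $b>L^{30}$ or $|k-y|>y^{2/3}$ is $O(L^{-3})$, by \eqref{eq:moment} and \eqref{eq:Poisson}. The theorem follows.
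\end{proof}

The lemma used above is a standard consequence of Theorem \ref{thm:Selberg}.

\begin{lemma}\label{lma:coprime}
Uniformly for $q\ge1$, $X\ge4$, and $|z|\le1$,
\begin{align*}
A_q(X,z)=G_q(z)\,X(\log X)^{z-1}+O\big(q^2X(\log X)^{\operatorname{Re}z-2}\big).
\end{align*}
\end{lemma}
\begin{proof}
Let $d$ run over the integers composed of primes dividing $q$, and let $\Omega(d)$ count prime factors with multiplicity. Comparing Euler products, $A_q(X,z)=\sum_d(-z)^{\Omega(d)}A_1(X/d,z)$. For $d\le\sqrt X$, Theorem \ref{thm:Selberg} gives
\begin{align*}
A_1(X/d,z)=G(z)\frac Xd(\log X)^{z-1}+O\Big(\frac{X\log 2d}{d}(\log X)^{\operatorname{Re}z-2}\Big).
\end{align*}
For $d>\sqrt X$, both $A_1(X/d,z)$ and the main term here are $O(X^{3/4}d^{-1/2})$. Now sum over $d$, using $\sum_d d^{-1/2}\le4^{\omega(q)}\le q^2$.
\end{proof}

\section{The main term via short intervals}

We now estimate $M(y)$. For fixed odd $b$, the function $g_b$ is multiplicative, and the Selberg--Delange method \cite[Theorem 7.18]{MV} gives
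\begin{align}\label{eq:SD}
\sum_{t\le X}g_b(t)\sim\frac{c_b\,X}{\sqrt{\log X}},\qquad\quad c_b=\frac1{\sqrt\pi}\prod_p\Big(1+\frac{g_b(p)}{p}\Big)\Big(1-\frac1p\Big)^{1/2}.
\end{align}
We also need the well-known bound, for $Y,D\ge1$,
\begin{align}\label{eq:squares}
\#\big\{Y<k\le Y+\sqrt Y \ : \ d^2\mid k\text{ for some }d>D\big\} \ \ll \ \frac{\sqrt Y}{D}+Y^{1/3}.
\end{align}
Indeed, each $d\le Y^{1/3}$ accounts for at most $\sqrt Y/d^2+1$ values of $k$. If $k=md^2$ with $d>Y^{1/3}$, then $m\le2Y^{1/3}$, and each $m$ confines $d$ to an interval of length less than $1$.

For a set $\mathcal A$ of seeds, let $h_{\mathcal A}(k)$ be the part of the sum \eqref{eq:h} with $(a,b)\in\mathcal A$.

\begin{proposition}\label{prop:short}
For large $Y$, uniformly in $\mathcal A$,
\begin{align}
\sum_{Y<k\le Y+\sqrt Y}h_{\mathcal A}(k) \ &\ll \ \sqrt{\frac{Y}{\log Y}}\sum_{(a,b)\in\mathcal A}u(a,b) \ + \ Y^{1/2-1/25},\label{eq:upper}\\
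\sum_{Y<k\le Y+\sqrt Y}h(k) \ &\gg \ \sqrt{\frac{Y}{\log Y}}.\label{eq:lower}
\end{align}
\end{proposition}
\begin{proof}
By Shiu's theorem \cite{Shiu}, $\sum_{X<t\le X+H}2^{-\omega(t)}\ll H/\sqrt{\log X}$ for $X^{1/4}\le H\le X$. Taking $X=Y/a$ and $H=\sqrt Y/a$, we see that a seed with $a\le Y^{1/4}$ contributes $O(u(a,b)\sqrt{Y/\log Y})$ to \eqref{eq:upper}.

Now consider $a>Y^{1/4}$. Each $k$ has $O(Y^\epsilon)$ divisors $a$, and by \eqref{eq:fixeda} each of them contributes $O(Y^\epsilon/a^\flat)$ to $h(k)$. So the seeds with $a^\flat>Y^{1/8}$ give $O(Y^{3/8+2\epsilon})$ in all. If $a^\flat\le Y^{1/8}$, then $a/a^\flat>Y^{1/8}$, and this number is powerful or twice a powerful number. A powerful number $f$ has a square divisor $d^2$ with $d\ge f^{1/3}$, so $d^2\mid k$ for some $d\gg Y^{1/24}$. By \eqref{eq:squares} such seeds give $O(Y^{1/2-1/24+2\epsilon})$. This proves \eqref{eq:upper}.

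For \eqref{eq:lower}, the seed $(1,1)$ shows that $h(k)\ge g_1(k)$. By the fundamental lemma of the sieve \cite[Theorem 2.5]{HR}, there is an absolute $0<\eta<1/10$ such that any interval of length $H\ge Y^{1/3}$ contains $\gg H/\log Y$ integers free of primes $p\le Y^\eta$. Consider the $k=dm$ in $(Y,Y+\sqrt Y]$ for which $d\le Y^\eta$ is odd and squarefree, and $m$ is free of primes $p\le Y^\eta$. Each $k$ arises at most once. If $m$ is squarefree, then $g_1(k)\ge3^{-2/\eta}g_1(d)$. The other $k$ are counted by \eqref{eq:squares} with $D=Y^\eta$. Hence
\begin{align*}
\sum_{Y<k\le Y+\sqrt Y}g_1(k) \ \gg \ \frac{\sqrt Y}{\log Y}\sum_{d\le Y^\eta}\frac{g_1(d)}{d} \ - \ O\big(Y^{1/2-\eta}\big).
\end{align*}
The sum over $d$ is $\gg\sqrt{\log Y}$ by \eqref{eq:SD}, which gives \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:order}]
Cover the range $|k-y|\le y^{2/3}$ by consecutive intervals of the form $(Y,Y+\sqrt Y]$. On the $i$th interval from $y$ we have $P_y(k)/k\ll y^{-3/2}e^{-i^2/3}$, while $P_y(k)/k\gg y^{-3/2}$ on $(y,y+\sqrt y]$. Outside this range we use \eqref{eq:Poisson} and $h(k)\ll k$. So Proposition \ref{prop:short} and \eqref{eq:moment} give
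\begin{align*}
M(y) \ \asymp \ \frac1{y\sqrt{\log y}}.
\end{align*}
The error in Theorem \ref{thm:additive} is therefore $O(L^{-1/5}(\log L)^{5/2})$ times the main term. Both theorems follow.
\end{proof}

\subsection{The constant at almost all scales}

We use the theorem of Matom\"aki and Radziwi\l\l\ \cite[Theorem 1.9]{MR} on multiplicative functions in almost all short intervals. For the real-valued function $g_b$, with their parameters $\alpha=1/3$, $\theta=1/16$, $h_0=X^{1/16}$, and with the long average evaluated by \eqref{eq:SD}, it reads as follows.

\begin{theorem}[Matom\"aki--Radziwi\l\l]\label{thm:MR}
Fix an odd $b$ and $0<\delta<1/1000$. There is $c>0$ such that for each large $X$ there is a length $H\in[X^{1/16},X^{1/16}\log X]$ with
\begin{align*}
\frac1H\sum_{j<t\le j+H}g_b(t)=\frac{c_b+O(\delta)}{\sqrt{\log X}}
\end{align*}
for all but $O_{b,\delta}(X^{1-c})$ integers $j\in[X,2X]$. The constant in $O(\delta)$ is absolute.
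\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Fix a small $\delta>0$. Choose $B$ with $e^{-B^2/4}<\delta$, and a finite set $\mathcal F$ of seeds with $\sum_{(a,b)\notin\mathcal F}u(a,b)<\delta$. Let $I_a(y)$ be the interval of $t$ with $|at-y|\le B\sqrt y$. Applying \eqref{eq:upper} as in the previous proof, for large $y$ we have
\begin{align}\label{eq:truncate}
M(y)=\sum_{(a,b)\in\mathcal F}u(a,b)\rho(b)\sum_{t\in I_a(y)}\frac{P_y(at)}{t}\,g_b(t)+O\Big(\frac{\delta}{y\sqrt{\log y}}\Big).
\end{align}

Let $y\in[Y,3Y/2]$ with $Y$ large. For each $(a,b)\in\mathcal F$, apply Theorem \ref{thm:MR} with $X=4Y/(5a)$, so that $I_a(y)\subset[X,2X]$. We may use one value $c<1/8$ for all these seeds. Call $y$ {\it good} if, for each of them, $I_a(y)$ contains at most $Y^{1/2-c/2}$ exceptional integers $j$. A given $j$ lies in $I_a(y)$ only for a set of $y$ of measure $O_\delta(\sqrt Y)$. So the $y$ that are not good have measure $O_\delta(Y^{1-c/2})$.

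Let $y$ be good, and let $I\subset I_a(y)$ be an interval. Since $0\le g_b\le1$,
\begin{align*}
\sum_{t\in I}g_b(t)&=\sum_{j\in I}\frac1H\sum_{j<t\le j+H}g_b(t)+O\Big(H+\frac{|I|}{H}\Big)\\
&=\frac{c_b+O(\delta)}{\sqrt{\log y}}\,|I|+O_\delta\big(Y^{1/2-c/2}\big).
\end{align*}
On $I_a(y)$, Stirling's formula gives uniformly
\begin{align*}
\frac{P_y(at)}{t} \ \sim \ \frac1y\cdot\frac{a}{\sqrt{2\pi y}}\,e^{-(at-y)^2/(2y)}.
\end{align*}
The Gaussian density on the right has integral $1+O(\delta)$ over $I_a(y)$, and it is a positive superposition of indicators of intervals. So the inner sum in \eqref{eq:truncate} equals $(c_b+O(\delta))/(y\sqrt{\log y})$. As $c_b\le c_1$, we obtain
\begin{align}\label{eq:Mgood}
M(y)\,y\sqrt{\log y}=\sum_{(a,b)\text{ seed}}u(a,b)\rho(b)c_b+O(\delta).
\end{align}

To simplify the constant, note that $(1+\frac1{2p})(1+\frac1{2p+1})=1+\frac1p$. The two Euler products therefore combine, and
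\begin{align*}
\kappa\,\rho(b)\,c_b=\frac2\pi\prod_p\Big(1-\frac1{p^2}\Big)\prod_{p\mid 2b}\Big(1+\frac1p\Big)^{-1}=\frac{8}{\pi^3}\cdot\frac{b}{\psi(b)}.
\end{align*}
With $y=L/2$, \eqref{eq:Mgood} becomes $\kappa M(L/2)=(C+O(\delta))/(L\sqrt{\log L})$. Now apply Theorem \ref{thm:additive}, take $\delta$ small in terms of $\epsilon$, and sum the exceptional measures over $Y=(3/2)^i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sum}]
Write $T(x)=\Phi(L)\,x/(L\sqrt{\log x\,\log L})$. By Theorems \ref{thm:order} and \ref{thm:const}, $\Phi$ is bounded and $\int_Y^{2Y}|\Phi(s)-C|\,ds=o(Y)$. By partial summation, the sum in question is
\begin{align*}
\int_2^L\frac{\Phi(s)}{s\sqrt{\log s}}\;ds+O(1) \ \sim \ 2C\sqrt{\log L},
\end{align*}
as required.
\end{proof}

\section{The arithmetic mean of the divisors}

We turn to Theorem \ref{thm:arith}. The integers that matter are those behind \eqref{eq:BEPS} in \cite{BEPS}, namely those with $2^{p-1}\,\|\,n$ and $p\nmid\sigma(n)$. We count them asymptotically, and show that all others are negligible.

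In this section $q$ also denotes a prime, and $\mathcal Q_p$ is the set of primes $q\equiv-1\pmod p$. We use two known estimates. By Norton \cite{Norton} and Pomerance \cite{Pom}, uniformly for $3\le p\le X$,
\begin{align}\label{eq:NP}
\sum_{\substack{q\le X\\ q\in\mathcal Q_p}}\frac1q=\frac{\log\log X}{p-1}+O\Big(\frac{\log p}{p}\Big).
\end{align}
By \cite[Theorem 01]{HT}, uniformly for multiplicative $f$ with $0\le f\le1$,
\begin{align}\label{eq:HT}
\sum_{m\le X}f(m) \ \ll \ X\exp\Big(-\sum_{q\le X}\frac{1-f(q)}{q}\Big).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
Put $U=\sqrt{L/\log2}$. The sum in \eqref{eq:arith} is
\begin{align}\label{eq:S}
S:=\sum_p2^{-p-U^2/(p-1)}=\frac{4^{-U}}{2}\sum_p2^{-(p-1-U)^2/(p-1)}.
\end{align}
By Baker, Harman, and Pintz \cite{BHP}, there is a prime within $U^{0.525}$ of $U$. Hence $S=4^{-U}\exp(O(U^{1/20}))$, and the second assertion will follow from \eqref{eq:arith}. It also follows that we may ignore any set of $O(x\,2^{-2.4U})$ integers.

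Let $n\le x$ with $\tau(n)\nmid\sigma(n)$, and let $n_0$ be the largest powerful divisor of $n$. We may assume $n_0\le2^{5U}$, since the other $n$ number $O(x\,2^{-2.5U})$. Choose $p^j\,\|\,\tau(n)$ with $p^j\nmid\sigma(n)$.

Suppose $p=2$, and let $i$ be the number of primes $q\,\|\,n$ with $q\equiv3\pmod4$. Then $v(\sigma(n))\ge\omega(n/n_0)-1+i$, whereas $j=\omega(n/n_0)+v(\tau(n_0))$. So $i\le v(\tau(n_0))\le5U$. By \eqref{eq:HT} applied to $2^{-i}$, there are $O(2^{5U}x\,e^{-L/4})$ such $n$, which we may ignore.

Suppose $p$ is odd, and let $s$ be the product of the $q^e\,\|\,n$ with $p\mid e+1$. Then $s$ is powerful. Since $p^i\mid e+1$ implies $e\ge i(p-1)$, we have $2^{j(p-1)}\le s\le2^{5U}$. Also, fewer than $j$ primes of $\mathcal Q_p$ divide $n/s$ exactly once. For $0<z\le1$, apply \eqref{eq:HT} with $f(q)=z$ for $q\in\mathcal Q_p$, and $f=1$ at all other prime powers. By \eqref{eq:NP}, the number of $n$ with given $p$ and $s$ is
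\begin{align}\label{eq:ps}
\ll \ z^{-j}\,\frac xs\,2^{-(1-z)U^2/(p-1)}.
\end{align}
If $p-1\le U/10$, take $z=1/2$. As $2^j\le\sqrt s$, the bound is $O(x\,2^{-5U}/\sqrt s)$, and its sum over $p$ and $s$ is $O(xU^22^{-5U})$.

If $p-1>U/10$, then $j<50$. So $s$ has fewer than $50$ prime factors, all below $2^{50}$, and there are $U^{O(1)}$ pairs $(p,s)$. Taking $z=1/L$ in \eqref{eq:ps} gives the bound $O(L^{50}(x/s)2^{-U^2/(p-1)})$. If $s\ne2^{p-1}$, then $s\ge3^{p-1}$, and
\begin{align*}
3^{-(p-1)}\,2^{-U^2/(p-1)} \ \le \ 2^{-2U\sqrt{\log3/\log2}} \ \le \ 2^{-2.5U}.
\end{align*}
If $s=2^{p-1}$ and $p-1\notin[U/2,2U]$, then again $2^{-U^2/(p-1)}/s\le2^{-2.5U}$.

Thus we are left with $n=2^{p-1}m$, where $U/2\le p-1\le2U$, $m$ is odd, and $p\nmid\sigma(m)$. Conversely every such $n$ is non-arithmetic, since $p\mid\tau(n)$ and $\sigma(2^{p-1})\equiv1\pmod p$. Different $p$ give disjoint sets. By Lemma \ref{lma:sigma} below, each $p$ contributes $(1+o(1))\,x\,2^{-p}e^{-L/(p-1)}$. The primes outside this range contribute $O(2^{-2.4U})$ to $S$, so \eqref{eq:arith} follows.

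Finally, Huxley's theorem \cite{Huxley} implies that $(t,t+V^{1/3}]$ contains $(1+o(1))V^{1/3}/\log V$ primes for all $t\in[V,2V]$ outside a set of measure $o(V)$. By the Brun--Titchmarsh inequality, it contains $O(V^{1/3}/\log V)$ primes for every $t$. Averaging over $t$ as in the proof of Theorem \ref{thm:const}, for $U$ outside a set of density zero we get
\begin{align*}
\sum_p2^{-(p-1-U)^2/(p-1)} \ \sim \ \frac1{\log U}\int_{-\infty}^\infty2^{-t^2/U}\;dt \ = \ \frac{\sqrt{\pi U/\log2}}{\log U}.
\end{align*}
The excluded values of $L=U^2\log2$ also have density zero. Substituting into \eqref{eq:S} gives \eqref{eq:arithsmooth}.
\end{proof}

\begin{lemma}\label{lma:sigma}
Uniformly for primes $p\asymp\sqrt L$ and $\sqrt x\le X\le x$, the number of odd $m\le X$ with $p\nmid\sigma(m)$ is $(\frac12+o(1))\,X\,e^{-L/(p-1)}$.
\end{lemma}
\begin{proof}
Put $W=e^{-L/(p-1)}$ and $w=X^{1/L}$. By \eqref{eq:NP},
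\begin{align*}
\prod_{\substack{q\le w\\ q\in\mathcal Q_p}}\Big(1-\frac1q\Big)\sim W,\qquad\quad \sum_{\substack{w<q\le X\\ q\in\mathcal Q_p}}\frac1q\ll\frac{\log L}{p}=o(1).
\end{align*}
By the fundamental lemma, $(\frac12+o(1))XW$ odd $m\le X$ have no prime factor $q\le w$ in $\mathcal Q_p$. By \eqref{eq:HT}, only $o(XW)$ of these have a factor $q\in\mathcal Q_p$ with $w<q\le\sqrt X$. Those of the form $m=qd$, with $q\in\mathcal Q_p$ and $q>\sqrt X$, number
\begin{align*}
\ll \ \frac{X}{p\log X}\sum_d\frac1d \ \ll \ \frac{XW}{p}
\end{align*}
by the Brun--Titchmarsh inequality, since $d\le\sqrt X$ has no prime factor $q\le w$ in $\mathcal Q_p$. So $(\frac12+o(1))XW$ odd $m\le X$ have no prime factor in $\mathcal Q_p$ at all.

Suppose exactly one of the two conditions ``$m$ has no prime factor in $\mathcal Q_p$'' and ``$p\nmid\sigma(m)$'' holds. Then no prime of $\mathcal Q_p$ divides $m$ exactly once, and there is $q^e\,\|\,m$ with $e\ge2$ such that $q\in\mathcal Q_p$ or $p\mid\sigma(q^e)$. In either case $q^e>p/2$. We use \eqref{eq:HT} when $q^e\le\sqrt X$, and the trivial bound otherwise. The number of such $m$ is then
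\begin{align*}
\ll \ XW\sum_{\substack{q^e>p/2\\ e\ge2}}\frac1{q^e}+X^{3/4} \ = \ o(XW),
\end{align*}
which proves the lemma.
\end{proof}

\subsection{Open questions}
We expect that the exceptional sets in Theorem \ref{thm:const} and \eqref{eq:arithsmooth} can be removed. For $T(x)$, the proof shows that it would suffice for each $g_b$ to have its expected mean on every interval $(X,X+\epsilon\sqrt X]$ with $X$ large. For comparison, Matom\"aki and Ter\"av\"ainen \cite{MT} obtain cancellation in the M\"obius function on all intervals of length $X^{0.55+\epsilon}$. For $E(x)$, by \eqref{eq:S} and the Brun--Titchmarsh inequality, the truth of \eqref{eq:arithsmooth} at all scales would imply that the gap after every prime $p$ is $O(\sqrt p)$. This is stronger than Cram\'er's bound $O(\sqrt p\log p)$ under the Riemann Hypothesis.

\end{document}
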